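\documentclass[a4paper,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb,nicefrac}

\title{Dependency Pairs for Almost-Sure Termination of Probabilistic Term Rewriting with Duplicating Rules}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Dependency Pairs for AST with Duplicating Rules}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Rewrite systems}
\keywords{probabilistic term rewriting, dependency pairs, almost-sure termination}

\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\DP}{\mathcal{DP}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\fs}[1]{\mathsf{#1}}
\newcommand{\half}{\nicefrac{1}{2}}
\newcommand{\pmin}{p_{\min}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Proc}{Proc}
\DeclareMathOperator{\Leaf}{Leaf}
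\DeclareMathOperator{\pth}{path}
\DeclareMathOperator{\ctx}{ctx}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Sum}{Sum}
\DeclareMathOperator{\Cop}{Cop}
\DeclareMathOperator{\np}{np}

\begin{document}
\maketitle

\begin{abstract}
Dependency pairs can prove almost-sure termination (AST) of probabilistic term rewrite systems, but so far only if the strategy, the rules, or the start terms prevent the duplication of redexes. We develop a dependency pair framework for full rewriting with arbitrary systems. Its chain criterion is sound and complete, and it supports dependency graphs, polynomial interpretations, and usable rules. For systems without pattern matching, its processors prove every true instance of AST, which yields a decision procedure in polynomial space.
\end{abstract}

\section{Introduction}

The \emph{dependency pair} (DP) framework \cite{AG00,GTSF06} splits a termination proof for a term rewrite system (TRS) into small problems, which can then be solved by different orderings. For ordinary TRSs, it handles innermost as well as \emph{full} rewriting, where any redex may be contracted. It does not matter whether rules duplicate variables.

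For \emph{probabilistic} TRSs (PTRSs) \cite{ADY20,BG05}, duplication does matter, since the copies of a redex make independent random choices. Kassing and Giesl \cite{WST,CADE} introduced a DP framework for \emph{almost-sure termination} (AST) of PTRSs. Its chain criterion is sound but incomplete, and it is limited to innermost rewriting. Annotated DPs later gave a complete criterion for innermost rewriting \cite{FLOPS}, and for full rewriting with \emph{non-duplicating} PTRSs \cite{Full,Journal}. A variant in \cite{Full} admits some duplicating rules, provided that evaluation starts with a basic term and does not duplicate redexes. The criteria of \cite{LMCS}, which infer AST from innermost AST, likewise need right-linearity or spareness. For the remaining PTRSs, one has to orient all rules at once by a monotonic interpretation \cite{ADY20,CADE}. This already fails for the two-rule system used in \cite{WST} to illustrate the difficulty of full rewriting (\cref{ex:R12}).

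In this paper, we remove the restriction on duplication. We prove a chain criterion that is sound and complete for every PTRS, and even exact for every single rewrite sequence tree (\cref{thm:chain}). On this basis, we obtain a dependency graph processor and a reduction pair processor that accounts for duplication by \emph{multiplicities} (\cref{thm:DG,thm:RP}). Under a linearity condition, the latter only has to orient the usable rules. To our knowledge, this was not available for full AST with arbitrary start terms even without duplication. Together with a third processor (\cref{thm:BR}), the framework decides AST for all PTRSs whose left-hand sides have distinct variables as arguments (\cref{thm:flat}). All proofs are in \cref{app}.

\section{Probabilistic Term Rewriting}

We use the standard notions of term rewriting \cite{BN98} over a finite signature $\Sigma$. For positions, $\pi\le\pi'$ means that $\pi$ is a prefix of $\pi'$. We then say that $\pi$ is \emph{above} $\pi'$, and \emph{strictly above} if $\pi<\pi'$.

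\begin{definition}[PTRS]
A \emph{PTRS} $\R$ is a finite set of rules $\alpha=\ell\to\{p_1:r_1,\ldots,p_k:r_k\}$, where $\ell$ is not a variable, all variables of the $r_j$ occur in $\ell$, and the $p_j$ are positive with sum $1$. We call $j$ (or $r_j$) an \emph{outcome} of $\alpha$. If $s|_\rho=\ell\sigma$, then $s\to_\R\{p_1:s[r_1\sigma]_\rho,\ldots,p_k:s[r_k\sigma]_\rho\}$.
\end{definition}

Whenever a rule $\alpha$ is under consideration, $\ell$, $p_j$, and $r_j$ denote its components. Let $\pmin$ be the least probability in $\R$, and let $\np(\R)$ be the TRS of all rules $\ell\to r_j$.

A \emph{rewrite sequence tree} (RST) $\TT$ is a possibly infinite tree whose vertices are labeled by terms. Each inner vertex specifies a rewrite step of its term and has one successor per outcome. A \emph{run} is a maximal path from the root. Choosing outcome $j$ with probability $p_j$ at each vertex defines a probability measure $\mathbb{P}_\TT$ on runs, and $|\TT|_{\Leaf}$ is the probability that the run is finite. The PTRS is \emph{AST} if $|\TT|_{\Leaf}=1$ for all RSTs. It is \emph{iAST} if this holds for all RSTs that only use innermost steps. We write a run as $t_0,t_1,\ldots$, where \emph{step $n$} leads from $t_n$ to $t_{n+1}$ by contracting the redex at position $\rho_n$.

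\begin{example}[from \cite{WST}]\label{ex:R12}
Let $\R_1$ and $\R_2$ contain $\fs g\to\{\half:\fs0,\ \half:\fs h(\fs g)\}$. Moreover, $\R_1$ contains $\fs h(x)\to\{1:\fs f(x,x)\}$ and $\R_2$ contains $\fs h(x)\to\{1:\fs f(x,x,x)\}$. Both are iAST. Applying the $\fs h$-rule eagerly in $\R_2$ gives a branching process with mean $\nicefrac32$, so $\R_2$ is not AST.

The system $\R_1$ is AST, but it duplicates the redex $\fs g$. The direct criterion of \cite{WST} cannot handle it either. That criterion needs a strictly monotonic interpretation over $\mathbb N$ with $\Pol(\fs h(x))>\Pol(\fs f(x,x))\ge 2x$ and $\Pol(\fs g)\ge\frac12\Pol(\fs h(\fs g))$, which is contradictory.
\end{example}

\section{Dependency Pairs and Chains for Full Probabilistic Rewriting}

The roots of left-hand sides are the \emph{defined} symbols. Each defined symbol $f$ has a fresh \emph{tuple symbol} $f^\#$, also written in upper case, and $t^\#$ results from $t$ by replacing its root $f$ with $f^\#$. Our DPs remember where they come from. In particular, equal subterms at different positions give different DPs.

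\begin{definition}[Dependency Pair]
A \emph{DP} of $\R$ is a triple $(\alpha,j,\tau)$, where $\alpha\in\R$ and $\tau$ is a position of $r_j$ with a defined symbol. It is displayed as $\ell^\#\to(r_j|_\tau)^\#$. A \emph{DP problem} is a subset $\PP$ of the set $\DP(\R)$ of all DPs. Let $\PP(\alpha,j)=\{\tau\mid(\alpha,j,\tau)\in\PP\}$.
\end{definition}

Instead of introducing a rewrite relation for DPs, we find chains inside the runs of $\R$ by tracing symbols. Similar tracing underlies the variable reposition functions of \cite{Full} and the origin graphs of \cite{Relative}. For each rule and each variable position $q'$ of an outcome $r_j$, fix a position $o(q')$ of the same variable in $\ell$. We call $q'$ a \emph{copy} of $o(q')$, and $\cp_j(q)$ is the set of copies of $q$ in $r_j$. For non-duplicating rules, we choose $o$ injective on each outcome.

An \emph{occurrence} of \emph{level} $n$ in a run is a pair $(n,\pi)$, where $\pi$ is a position of $t_n$. Occurrences of the same level are compared by their positions. If step $n$ has the outcome $r_j$, then the \emph{parent} of $(n+1,\pi)$ is
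\[
\begin{array}{ll}
(n,\pi) & \text{if }\rho_n\not\le\pi,\\
(n,\rho_n) & \text{if }\pi=\rho_n\tau\text{ for a non-variable position $\tau$ of }r_j,\\
(n,\rho_n\,o(q')\,\kappa) & \text{if }\pi=\rho_n\,q'\kappa\text{ for a variable position $q'$ of }r_j.
\end{array}
\]
Children, ancestors, and descendants are defined accordingly, where every occurrence is its own descendant. Step $n$ \emph{duplicates} $(n,\pi)$ if $\rho_n<\pi$ and $(n,\pi)$ has at least two children.

\begin{definition}[Chain]
A \emph{line} of an infinite run is a sequence $\theta=(\theta_n)_{n\ge0}$ of positions such that $(n,\theta_n)$ is the parent of $(n+1,\theta_{n+1})$ for all $n$. Step $n$ is a \emph{call} of $\theta$ if $\rho_n=\theta_n$. A \emph{chain} is a line with infinitely many calls.
\end{definition}

The symbol on a line only changes at calls. So a chain carries defined symbols throughout, and each of its calls \emph{uses} a DP $(\alpha,j,\tau)$, where $\theta_{n+1}=\rho_n\tau$. A \emph{$\PP$-chain} is a chain in which all but finitely many calls use DPs from $\PP$.

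A modular framework should not hold every chain responsible for non-termination.

\begin{example}\label{ex:blame}
Consider the rules $\fs g\to\{\half:\fs s(\fs g),\ \half:\fs0\}$ and $\fs h(\fs s(x))\to\{1:\fs c(\fs h(x),\fs h(x),\fs h(x))\}$. Starting from $\fs h(\fs g)$ and applying the $\fs h$-rule eagerly gives a branching process with mean $\nicefrac32$. Its infinite runs contain chains of $\fs g$-calls, although the $\fs g$-rule alone is AST. These chains survive only because $\fs h$ keeps duplicating them from the outside.
\end{example}

We therefore disregard chains that are duplicated infinitely often from the outside. Among the others, we select the deepest ones. This takes the place of the minimal chains of the non-probabilistic framework \cite{GTSF06,HM07}.

\begin{definition}[Critical Chain]
Step $n\ge b$ is \emph{$b$-foreign} to a line $\theta$ if $(n,\rho_n)$ is not a descendant of $(b,\theta_b)$. The line is \emph{shielded} if, for every $b$, only finitely many $b$-foreign steps $n$ duplicate $(n,\theta_n)$. A shielded chain $\theta$ is \emph{critical} if the run has no shielded chain $\theta'\ne\theta$ with $\theta_n\le\theta'_n$ for all $n$.

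A DP problem $\PP$ is \emph{AST} if in every RST of $\R$, the runs with a critical $\PP$-chain are contained in a null set.
\end{definition}

The following theorem states that these two restrictions lose no infinite run.

\begin{theorem}[Chain Criterion]\label{thm:chain}
Let $\R$ be any PTRS. Every infinite run has a critical chain. Hence, every RST $\TT$ satisfies
\[
1-|\TT|_{\Leaf}=\mathbb P_\TT(\text{the run has a critical $\DP(\R)$-chain}).
\]
In particular, $\R$ is AST iff $\DP(\R)$ is AST.
\end{theorem}

As the equation holds for each RST, it also characterizes iAST, and AST under any other strategy.

\section{The Probabilistic DP Framework}

A \emph{DP processor} maps a DP problem $\PP$ to a finite set of DP problems. It is \emph{sound} if $\PP$ is AST whenever all resulting problems are, and \emph{complete} if the converse holds. To prove AST of $\R$, one applies sound processors to $\DP(\R)$ until no problem remains.

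The \emph{dependency graph} of $\PP$ is the classical one \cite{AG00}. Its nodes are the DPs of $\PP$, and there is an edge from $\ell_1^\#\to s_1^\#$ to $\ell_2^\#\to s_2^\#$ if $s_1^\#\sigma_1\to^*_{\np(\R)}\ell_2^\#\sigma_2$ for some $\sigma_1,\sigma_2$. By \emph{SCCs} we mean its strongly connected components that contain a cycle. As the duplicating rules remain part of every run, the usual decomposition is sound.

\begin{theorem}[Dependency Graph Processor]\label{thm:DG}
If $\PP_1,\ldots,\PP_n$ are the SCCs of the dependency graph of $\PP$, then $\Proc_{\mathtt{DG}}(\PP)=\{\PP_1,\ldots,\PP_n\}$ is sound and complete.
\end{theorem}

\begin{example}\label{ex:div}
We extend the division system of \cite{WST} by rules that generate random numbers. The resulting PTRS $\R_{\fs{ex}}$ is the following, where we write $\ell\to r$ for $\ell\to\{1:r\}$.
\[
\begin{array}{c}
\fs{minus}(x,\fs0)\to x\qquad \fs{minus}(\fs s(x),\fs s(y))\to\fs{minus}(x,y)\qquad \fs{div}(\fs0,\fs s(y))\to\fs0\\[2pt]
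\fs{div}(\fs s(x),\fs s(y))\to\{\half:\fs{div}(\fs s(x),\fs s(y)),\ \half:\fs s(\fs{div}(\fs{minus}(x,y),\fs s(y)))\}\\[2pt]
\fs{plus}(\fs0,y)\to y\qquad\fs{plus}(\fs s(x),y)\to\fs s(\fs{plus}(x,y))\\[2pt]
\fs{dbl}(x)\to\fs{plus}(x,x)\qquad \fs e\to\{\half:\fs s(\fs0),\ \half:\fs{dbl}(\fs e)\}
\end{array}
\]
There are four SCCs. They consist of the recursive DPs of $\fs{minus}$, $\fs{div}$, $\fs{plus}$, and $\fs e$, respectively.
\end{example}

For the reduction pair processor, we must know which rules can act above and below a recursive call. Let $\pth(t,\pi)$ be the word of pairs $(f,i)$ that records, from the root of $t$ down to $\pi$, that argument $i$ of the symbol $f$ is entered. For a set $N$ of such pairs, $\pi$ is \emph{$N$-visible} in $t$ if $\pth(t,\pi)\in N^*$.

\begin{definition}[Exposed Position]\label{def:up}
$\Up(\PP)$ is the least set $N$ of pairs such that
\begin{enumerate}
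\item $\tau$ is $N$-visible in $r_j$ for all $(\alpha,j,\tau)\in\PP$, and
\item for every rule of $\R$ and every $N$-visible variable position $q$ of $\ell$, all $q'\in\cp_j(q)$ are $N$-visible in $r_j$, for all $j$.
\end{enumerate}
The $\Up(\PP)$-visible variable positions of left-hand sides are called \emph{exposed}.
\end{definition}

Below recursive calls, we use the usable rules w.r.t.\ an argument filter \cite{GTSF06}. A \emph{filter} $\varphi$ is a set of pairs $(f,i)$, where $f$ may be a tuple symbol.

\begin{definition}[Usable Rules]
The \emph{usable} symbols form the least set that contains every defined symbol at a $\varphi$-visible position of $(r_j|_\tau)^\#$ for $(\alpha,j,\tau)\in\PP$, or of an outcome of a rule for a usable symbol. Let $\UU(\PP,\varphi)$ be the set of rules for usable symbols. The pair $(\PP,\varphi)$ is \emph{linear} if the following hold.
\begin{description}
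\item[(L1)] No exposed position has two copies in the same outcome.
\item[(L2)] If $(\alpha,j,\tau)\in\PP$ and $\kappa$ is a $\varphi$-visible variable position of $(r_j|_\tau)^\#$, then $o(\tau\kappa)$ is $\varphi$-visible in $\ell^\#$ and has only one copy in $r_j$.
\item[(L3)] If $\alpha\in\UU(\PP,\varphi)$ and $q'$ is a $\varphi$-visible variable position of $r_j$, then $o(q')$ is $\varphi$-visible in $\ell$ and has only one copy in $r_j$.
\end{description}
\end{definition}

An \emph{interpretation} $\Pol$ has the carrier $A\in\{\mathbb N,\mathbb R_{\ge0}\}$. It maps each function or tuple symbol $f$ to a polynomial $f_{\Pol}$ with coefficients in $A$ that has degree at most one in each variable. Inequalities must hold for all values in $A$. The filter of $\Pol$ is $\varphi_{\Pol}=\{(f,i)\mid x_i\text{ occurs in }f_{\Pol}\}$.

A \emph{multiplicity function} $m$ assigns a real number $m(f,i)\ge1$ to each pair with $f\in\Sigma$. It extends to words by multiplication, and $m(t,\pi)$ abbreviates $m(\pth(t,\pi))$. Intuitively, $m(f,i)$ bounds the expected number of copies that $f$ makes of its $i$-th argument. We define
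\[
\Sum(\alpha,j)=\sum_{\tau\in\PP(\alpha,j)}m(r_j,\tau)\cdot\Pol((r_j|_\tau)^\#)
\qquad\text{and}\qquad
\Cop(q,j)=\sum_{q'\in\cp_j(q)}m(r_j,q').
\]

\begin{definition}[Compatibility]
Let $\SSS=\R$, or let $(\PP,\varphi_{\Pol})$ be linear and $\SSS=\UU(\PP,\varphi_{\Pol})$. Then $(\Pol,m,\SSS)$ is \emph{compatible} with $\PP$ if
\begin{description}
\item[(C1)] $\Pol(\ell)\ge\sum_jp_j\cdot\Pol(r_j)$ for all $\alpha\in\SSS$,
\item[(C2)] $\Pol(\ell^\#)\ge\sum_jp_j\cdot\Sum(\alpha,j)$ for all $\alpha\in\R$, and
\item[(C3)] $m(\ell,q)\ge\sum_jp_j\cdot\Cop(q,j)$ for all $\alpha\in\R$ and all exposed positions $q$ of $\ell$.
\end{description}
\end{definition}

These conditions make a weighted sum of the pending calls a supermartingale. As in \cite{WST}, which builds on \cite{MMKK18}, a strict decrease is only needed for one outcome.

\begin{theorem}[Reduction Pair Processor]\label{thm:RP}
Let $(\Pol,m,\SSS)$ be compatible with $\PP$, let $\delta>0$, and let $\R_>\subseteq\R$. Assume that every $\alpha\in\R_>$ has an outcome $j$ with
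\begin{description}
\item[(S1)] $\Pol(\ell^\#)\ge\delta+\Sum(\alpha,j)$,
\item[(S2)] $\Pol(\ell)\ge\Pol(r_j)$ if $\alpha\in\SSS$, and
\item[(S3)] $m(\ell,q)\ge\Cop(q,j)$ for all exposed positions $q$ of $\ell$.
\end{description}
Then $\Proc_{\mathtt{RP}}(\PP)=\{\,\{(\alpha,j,\tau)\in\PP\mid\alpha\notin\R_>\}\,\}$ is sound and complete.
\end{theorem}

If $\R$ is non-duplicating, then $m\equiv1$ satisfies (C3) and (S3). With $\SSS=\R$, the remaining constraints are those of the polynomial processors in \cite{WST,Full}. We call $\Pol$ \emph{constant} if $f_{\Pol}=0$ for all $f\in\Sigma$ and each $f^\#_{\Pol}$ is a positive number $w_f$. For constant interpretations we take $\SSS=\R$, since (C1) and (S2) are trivial.

\begin{example}
For $\R_1$, the only SCC is $\{\fs G\to\fs G\}$. It is solved by the constant interpretation with $w_{\fs g}=1$, with $m(\fs h,1)=2$ and all other multiplicities $1$. For $\R_2$, (C3) requires $m(\fs h,1)\ge3$, whereas (C2) with $w_{\fs g}>0$ requires $m(\fs h,1)\le2$.

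Now consider $\R_{\fs{ex}}$. For the SCC of $\fs e$, we have $\Up(\PP)=\{(\fs{dbl},1),(\fs{plus},1),(\fs{plus},2),(\fs s,1)\}$. It is solved by $w_{\fs e}=1$, with $m(\fs{dbl},1)=2$ and all other multiplicities $1$. The other three SCCs have no exposed positions. Take $m\equiv1$ and $\fs s_{\Pol}(x)=x+1$. Map $\fs{minus}$, $\fs{MINUS}$, $\fs{DIV}$, and $\fs{PLUS}$ to their first argument, and all other symbols to $0$. All three problems are linear, as the duplicated variable $y$ of the $\fs{div}$-rule is filtered away. At most the $\fs{minus}$-rules are usable, and \cref{thm:RP} removes all DPs. Thus, $\R_{\fs{ex}}$ is AST.

This proof depends on usable rules. Innermost evaluation of $\fs e$ yields $\fs s^{2^n}(\fs0)$ with probability $2^{-n-1}$. So no interpretation with $\fs s_{\Pol}(x)\ge x+1$ satisfies (C1) for all rules.
\end{example}

Linearity cannot be omitted. In \cref{ex:blame}, the SCC of $\fs g$ is solved by a constant interpretation. The SCC of $\fs h$ has no usable rules, and $\fs H_{\Pol}(x)=x$ and $\fs s_{\Pol}(x)=3x+1$ satisfy (C2) and (S1). Only the failure of (L2) prevents a false proof of AST.

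Condition (S3) can fail if recursive calls are nested. Our last processor removes such nesting. It rests on the fact that a bounded population can only branch finitely often into parts of smaller weight.

\begin{theorem}[Branching Processor]\label{thm:BR}
Let $(\Pol,m,\R)$ be compatible with $\PP$, where $\Pol$ is constant. Let $\PP_{\mathrm{top}}=\{(\alpha,j,\tau)\in\PP\mid\tau\le\tau'\text{ for all }\tau'\in\PP(\alpha,j)\}$. Then $\Proc_{\mathtt{BR}}(\PP)=\{\PP_{\mathrm{top}}\}$ is sound and complete.
\end{theorem}

\begin{example}
For $\fs f(x)\to\{\half:\fs c(x,x),\ \half:\fs f(\fs f(\fs0))\}$, the choice $w_{\fs f}=1$ and $m\equiv1$ is compatible. However, the first outcome violates (S3) and the second violates (S1). The branching processor removes the DP for the inner $\fs f$. Afterwards no position is exposed, and \cref{thm:RP} removes the remaining DP.
\end{example}

\section{Evaluation}

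We have not implemented the framework. Instead, we evaluate its power on a class of PTRSs where it turns out to be exact. A PTRS is \emph{flat} if each left-hand side has the form $f(x_1,\ldots,x_d)$ with pairwise distinct variables. Flat systems may duplicate, erase, nest recursive calls, and have several rules per symbol. A \emph{trap} is a non-empty set $D$ of defined symbols such that every $f\in D$ has a rule in which each outcome contains a symbol from $D$.

\begin{theorem}[Exactness for Flat PTRSs]\label{thm:flat}
For a flat PTRS $\R$, the following are equivalent.
\begin{enumerate}
\item $\R$ is AST.
\item $\R$ has no trap, and every SCC of the dependency graph of $\DP(\R)$ is compatible with some $(\Pol,m,\R)$ where $\Pol$ is constant.
\item $\DP(\R)$ can be solved with $\Proc_{\mathtt{DG}}$, $\Proc_{\mathtt{RP}}$, and $\Proc_{\mathtt{BR}}$.
\end{enumerate}
For flat PTRSs with rational probabilities, AST is decidable in polynomial space.
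\end{theorem}

So for flat systems, suitable multiplicities are also necessary for AST. This may be surprising, because (C3) treats each argument separately.

\begin{example}
For $0<p<1$, consider $\fs g\to\{p:\fs f(\fs g,\fs g),\ 1-p:\fs0\}$ together with $\fs f(x,y)\to\{1:\fs c(x,x)\}$ and $\fs f(x,y)\to\{1:\fs c(y,y)\}$. Either $\fs f$-rule turns two $\fs g$'s into two $\fs g$'s, which suggests the threshold $p=\half$. But (C3) forces $m(\fs f,1),m(\fs f,2)\ge2$, so by \cref{thm:flat} the system is AST iff $p\le\nicefrac14$. The reason is that a strategy can evaluate both arguments for a while and then duplicate the more promising one.
\end{example}

Related decision procedures exist for recursive Markov decision processes with one exit \cite{EY15}, which have no arguments to duplicate. Others cover classes of probabilistic recursion schemes under call-by-name \cite{DFP26,KDG20}, where \cite{DFP26} bounds the use of arguments by graded types. In contrast, \cref{thm:flat} quantifies over all evaluation orders and all choices of rules. Sufficient criteria for disproving AST of general PTRSs are given in \cite{Disprove}.

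Beyond flat systems, we do not claim that the three processors find a proof whenever one exists. In particular, multiplicities are constants and cannot depend on data, and we have not adapted the transformational processors of \cite{Journal}.

\appendix
\section{Proofs}\label{app}

We use two standard facts \cite{Durrett}. First, a non-negative supermartingale converges almost surely to a finite limit. Second, by the conditional Borel--Cantelli lemma, events $E_n\in\mathcal F_{n+1}$ almost surely occur infinitely often on the set where $\sum_n\mathbb P(E_n\mid\mathcal F_n)=\infty$. Here, $\mathcal F_n$ is generated by the first $n$ steps of the run. It determines the rule and the position of step $n$, but not its outcome.

\subsection{The Chain Criterion}

\begin{lemma}\label{lem:order}
Let $u\le v$ be occurrences of level $n+1$ with parents $\bar u,\bar v$. Then $\bar u\le\bar v$. If $u<v$ and $\bar v\ne(n,\rho_n)$, then $\bar u<\bar v$. Consequently, if $u\le u'\le v$ and $u,v$ descend from the same occurrence, then $u'$ descends from it as well.
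\end{lemma}
\begin{proof}
If $v$ is not below $\rho_n$, then both parents have the positions of their children. If $v$ is at a non-variable position of the outcome, then $\bar u\le\bar v=(n,\rho_n)$. Otherwise, $v$ lies in the instance of a variable. Then either $u$ lies in the same instance and keeps its position relative to $v$, or $\bar u\le(n,\rho_n)<\bar v$. The last claim follows by iterating the first.
\end{proof}

The next lemma is stated for a set $Z$ of occurrences, since we need it again for usable rules.

\begin{lemma}\label{lem:exist}
Consider an infinite run and a set $Z$ of occurrences of level at least $T$. Assume that for all $n\ge T$ and all $u\in Z$ of level $n+1$, the parent $\bar u$ of $u$ satisfies the following.
\begin{description}
\item[(Z1)] $\bar u\in Z$.
\item[(Z2)] If step $n$ duplicates $\bar u$, then $(n,\rho_n)\in Z$.
\end{description}
If $(n,\rho_n)\in Z$ for infinitely many $n$, then some shielded chain $\theta$ has $(n,\theta_n)\in Z$ for all $n\ge T$.
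\end{lemma}
\begin{proof}
Call $u\in Z$ \emph{heavy} if infinitely many $(n,\rho_n)\in Z$ descend from $u$. Each level is finite. So by (Z1), level $T$ has a heavy occurrence, and every heavy occurrence has a heavy child. Moreover, parents of heavy occurrences of level $>T$ are heavy.

Choose $\theta_T$ topmost among the heavy occurrences of level $T$. Choose $\theta_{n+1}$ topmost among the heavy children of $(n,\theta_n)$. By induction, no heavy occurrence is strictly above $(n,\theta_n)$. Indeed, a heavy occurrence strictly above $\theta_{n+1}$ has a heavy parent above $\theta_n$ by \cref{lem:order}. This parent must be $(n,\theta_n)$, contrary to the choice of $\theta_{n+1}$. Extend $\theta$ to the levels below $T$ by taking ancestors.

To show that $\theta$ is shielded, it suffices to consider $b\ge T$, since a step $n\ge T$ that is $b$-foreign for some $b<T$ is also $T$-foreign. Let a $b$-foreign step $n$ duplicate $(n,\theta_n)$. Then $(n,\rho_n)\in Z$ by (Z2). By \cref{lem:order}, its ancestor of level $b$ is strictly above $\theta_b$, and hence not heavy. So there are only finitely many such steps.

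Finally, suppose that $\theta$ has no call from some level $b\ge T$ on. By the strict part of \cref{lem:order}, every step $n\ge b$ with $\rho_n<\theta_n$ is then $b$-foreign. So from some level $b'$ on, $\theta$ has no calls and is not duplicated. The only descendants of $(b',\theta_{b'})$ are then the $(n,\theta_n)$, and none of them is contracted. This contradicts heaviness.
\end{proof}

\begin{proof}[Proof of \cref{thm:chain}]
Fix an infinite run. It has a shielded chain by \cref{lem:exist}, with $Z$ the set of all occurrences. Order its shielded chains by $\theta\sqsubseteq\theta'$ iff $\theta_n\le\theta'_n$ for all $n$. The critical chains are the maximal elements. By Zorn's lemma, it suffices to find an upper bound for each non-empty totally ordered set $C$.

Let $\theta^*_n$ be the longest of the positions $\theta_n$ with $\theta\in C$. For each $b$, choose $\theta^b\in C$ with $\theta^b_b=\theta^*_b$. Every $\theta\in C$ with $\theta^b\sqsubseteq\theta$ agrees with $\theta^b$ at level $b$, and hence at all lower levels. So $\theta^*$ agrees with $\theta^b$ up to level $b$. Thus, $\theta^*$ is a line.

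Suppose that $\theta^*$ has no call from level $b$ on. If $\theta^b_n<\theta^*_n$ for some $n>b$, then \cref{lem:order} gives $\theta^b_b<\theta^*_b$, which is false. So $\theta^*=\theta^b$, although $\theta^b$ has infinitely many calls. Hence, $\theta^*$ is a chain.

Let step $n$ be $b$-foreign to $\theta^*$ and duplicate $(n,\theta^*_n)$. Both $\rho_n$ and $\theta^b_n$ are prefixes of $\theta^*_n$, and $\theta^b_n\le\rho_n$ is excluded by the last claim of \cref{lem:order}. So $\rho_n<\theta^b_n$. As $(n,\theta^b_n)$ has a child, it lies in the same variable instance as $(n,\theta^*_n)$. Thus, the step also duplicates $(n,\theta^b_n)$, and it is $b$-foreign to $\theta^b$. This happens only finitely often, so $\theta^*$ is shielded.

Hence, the runs with a critical chain are exactly the infinite ones. The remaining claims follow, because every chain is a $\DP(\R)$-chain.
\end{proof}

\subsection{The Processors}

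All three processors return subsets of $\PP$, and subsets of AST problems are AST. So we only have to prove soundness.

\begin{proof}[Proof of \cref{thm:DG}]
Between two consecutive calls of a chain $\theta$, the term $t_n|_{\theta_n}$ changes only by steps strictly below its root. So for a $\PP$-chain, the used DPs eventually follow the edges of the dependency graph. As the graph is finite, they eventually stay in one SCC. Thus, every critical $\PP$-chain is a critical $\PP_i$-chain for some $i$, and a finite union of null sets is null.
\end{proof}

Fix an occurrence $u$ and a descendant $v=(n,\pi)$ of $u$. Write $\pi=\pi_0\kappa$, where $\pi_0$ is the shortest prefix such that $(n,\pi_0)$ descends from $u$. The \emph{context word} of $v$ is $\ctx(v)=\pth(t_n|_{\pi_0},\kappa)$. By \cref{lem:order}, all occurrences between $\pi_0$ and $\pi$ descend from $u$.

\begin{lemma}\label{lem:ctx}
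Let step $n$ apply $\alpha$ with outcome $j$, and let $v'$ be a child of $v=(n,\pi)$.
\begin{description}
\item[(a)] If $\rho_n\not\le\pi$, then $v'$ is the only child and $\ctx(v')=\ctx(v)$.
\item[(b)] If $\rho_n=\pi$, then $v'=(n+1,\pi\tau)$ and $\ctx(v')=\ctx(v)\,\pth(r_j,\tau)$.
\item[(c)] If $\rho_n<\pi$ and $(n,\rho_n)$ descends from $u$, then $\pi=\rho_nq\kappa$ for a variable position $q$ of $\ell$, and $v'=(n+1,\rho_nq'\kappa)$ for some $q'\in\cp_j(q)$. The word $\ctx(v')$ results from $\ctx(v)$ by replacing a factor $\pth(\ell,q)$ with $\pth(r_j,q')$.
\item[(d)] If $\rho_n<\pi$ and $(n,\rho_n)$ does not descend from $u$, then $\ctx(v')$ is a suffix of $\ctx(v)$.
\end{description}
If all calls between $u$ and $v$ use DPs from $\PP$, then $\ctx(v)\in\Up(\PP)^*$. In particular, the position $q$ in (c) is then exposed.
\end{lemma}
\begin{proof}
The symbols created by the step descend from $u$ iff $(n,\rho_n)$ does. So in (b) and (c), they become part of the context word. In (d), only the part of $\ctx(v)$ inside the variable instance remains. Case (a) leaves the path to $\pi$ unchanged. The last claims follow by induction from $\ctx(u)=\varepsilon$, using the two conditions of \cref{def:up} in (b) and (c).
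\end{proof}

Given a filter $\varphi$ and an occurrence $(n,\pi)$ with a defined symbol, a position $\pi\kappa$ is \emph{active} for $(n,\pi)$ if $\kappa\ne\varepsilon$ and $\kappa$ is $\varphi$-visible in $(t_n|_\pi)^\#$.

\begin{lemma}\label{lem:usable}
Let $(\PP,\varphi)$ be linear and let $\theta$ be a critical $\PP$-chain. Then only finitely many steps $n$ apply a rule outside $\UU(\PP,\varphi)$ at a position that is active for $(n,\theta_n)$.
\end{lemma}
\begin{proof}
Choose $b$ such that all calls from level $b$ on use DPs from $\PP$. By (L1) and \cref{lem:ctx} for $u=(b,\theta_b)$, every step $n\ge b$ that duplicates $(n,\theta_n)$ is $b$-foreign. Since $\theta$ is shielded, there is a $T\ge b$ such that no step $n\ge T$ duplicates $(n,\theta_n)$.

A \emph{witness} of level $n$ is a position that is active for $(n,\theta_n)$ and carries a defined symbol that is not usable. Let $Z$ consist of all occurrences of level $n\ge T$ that are below a witness of their level. We check (Z1) and (Z2) for $v\in Z$ of level $n+1$, with witness $\pi'$ and parent $\bar v$.
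\begin{itemize}
\item Let $\theta_n\not\le\rho_n$. Then the subterm at the chain is unchanged, so $\bar v\in Z$. The step does not duplicate $\bar v$, as it would otherwise duplicate $(n,\theta_n)$.
\item Let $\theta_n<\rho_n$ and $\rho_n\not\le\pi'$. Then $\pi'$ is also a witness of level $n$, and it is above $\bar v$. If the step duplicates $\bar v$, then $\rho_n$ is above $\bar v$ as well. Hence $\pi'<\rho_n$, and $(n,\rho_n)\in Z$.
\item Let $\theta_n<\rho_n\le\pi'$, where the applied rule is not usable. Then $\rho_n$ is a witness of level $n$. So both $(n,\rho_n)$ and $\bar v$ are in $Z$.
\item Let $\rho_n=\theta_n$, or let $\theta_n<\rho_n\le\pi'$ where the applied rule is usable. The symbol at $\pi'$ is not usable, so it does not stem from $r_j$. Hence $\pi'=\rho_nq'\kappa$ for a variable position $q'$ of $r_j$. By (L2) or (L3), respectively, $\rho_n\,o(q')\,\kappa$ is a witness of level $n$ above $\bar v$, and $\bar v$ has only one child.
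\end{itemize}
If the claim failed, then $(n,\rho_n)\in Z$ for infinitely many $n$. \Cref{lem:exist} would give a shielded chain $\theta'$ with $\theta_n<\theta'_n$ for all $n\ge T$. By \cref{lem:order}, $\theta_n\le\theta'_n$ would hold for all $n$. This contradicts the criticality of $\theta$.
\end{proof}

Now let $(\Pol,m,\SSS)$ be compatible with $\PP$, let $\varphi=\varphi_{\Pol}$, and fix an RST. The level from which a chain is no longer disturbed is only known in hindsight. We therefore define one process for each of the countably many \emph{parameters} $(b,\pi_*,T)$ with $b\le T$.

The occurrence $u=(b,\pi_*)$ is \emph{live} if it exists in the run and carries a defined symbol. Let $v=(n,\pi)$ be live, and let step $n$ apply $\alpha$ with outcome $j$. A child $v'$ of $v$ is live unless one of the following holds:
\begin{itemize}
\item $\rho_n=\pi$ and $v'=(n+1,\pi\tau)$ with $\tau\notin\PP(\alpha,j)$;
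\item $n\ge T$, step $n$ duplicates $v$, and $(n,\rho_n)$ does not descend from $u$;
\item $n\ge T$, $\rho_n$ is active for $v$, and $\alpha\notin\SSS$.
\end{itemize}
No other occurrences are live. Live occurrences carry defined symbols. For a live $v=(n,\pi)$, let
\[
W(v)=m(\ctx(v))\cdot\Pol((t_n|_\pi)^\#),
\]
where variables are evaluated to $0$. Let $\Phi_n$ be the sum of $W(v)$ over all live $v$ of level $n$. If the run has fewer than $n$ steps, then $\Phi_n=0$. Thus, $\Phi_n$ is $\mathcal F_n$-measurable and takes finitely many values.

\begin{lemma}\label{lem:mart}
\begin{enumerate}
\item For every critical $\PP$-chain $\theta$, there is a parameter such that $(n,\theta_n)$ is live for all $n\ge b$.
\item For every parameter, $(\Phi_n)_{n\ge T}$ is a non-negative supermartingale.
\item If step $n\ge T$ contracts a live occurrence and has an outcome satisfying (S1)--(S3), then $\Phi_{n+1}\le\Phi_n-\delta$.
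\end{enumerate}
\end{lemma}
\begin{proof}
For 1, choose $b$ such that all calls from level $b$ on use DPs from $\PP$, and let $\pi_*=\theta_b$. For large $T$, the second exception does not apply, as $\theta$ is shielded. The third does not apply either, by $\SSS=\R$ or by \cref{lem:usable}.

For 2 and 3, let step $n\ge T$ apply $\alpha$ with the matcher $\sigma$. We evaluate each variable $x$ of $\alpha$ to $\Pol(x\sigma)$. Fix a live $v=(n,\pi)$, and let $W_j$ be the total weight of its live children if the outcome is $j$. If $v$ lies strictly below $\rho_n$ at a non-variable position of $\ell$, then $W_j=0$. Otherwise, we use the cases of \cref{lem:ctx}.
\begin{description}
\item[(a)] If $\rho_n$ is not active for $v$, then $W_j=W(v)$. If it is active and $\alpha\notin\SSS$, then $W_j=0$. If it is active and $\alpha\in\SSS$, then by multilinearity there are $c,c'\ge0$, independent of $j$, with $W(v)=c\cdot\Pol(\ell)+c'$ and $W_j=c\cdot\Pol(r_j)+c'$.
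\item[(b)] We have $W(v)=c\cdot\Pol(\ell^\#)$ and $W_j=c\cdot\Sum(\alpha,j)$ for $c=m(\ctx(v))\ge1$.
\item[(c)] The subterm at each child equals $t_n|_\pi$, and $q$ is exposed. So $W(v)=c\cdot m(\ell,q)$ and $W_j=c\cdot\Cop(q,j)$ for some $c\ge0$ that is independent of $j$.
\item[(d)] There is at most one live child. Its subterm is unchanged and its context word is a suffix of $\ctx(v)$. As all multiplicities are at least $1$, we get $W_j\le W(v)$.
\end{description}
By (C1)--(C3), we obtain $\sum_jp_jW_j\le W(v)$ in all cases. Summing over $v$ proves 2. If the outcome $j$ satisfies (S1)--(S3), then $W_j\le W(v)$ in all cases, and $W_j\le W(v)-\delta$ in case (b). This proves 3.
\end{proof}

\begin{proof}[Proof of \cref{thm:RP}]
Fix an RST and a parameter. Whenever step $n\ge T$ applies a rule from $\R_>$ to a live occurrence, \cref{lem:mart} gives $\mathbb P(\Phi_{n+1}\le\Phi_n-\delta\mid\mathcal F_n)\ge\pmin$. On almost every run with infinitely many such steps, $\Phi$ therefore drops by $\delta$ infinitely often. But $\Phi$ converges almost surely. So these runs form a null set.

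Outside the union of these null sets over all parameters, every critical $\PP$-chain has only finitely many calls with rules from $\R_>$, by part 1 of \cref{lem:mart}. It is thus a critical chain of the resulting problem.
\end{proof}

\begin{proof}[Proof of \cref{thm:BR}]
Consider products of one weight $w_f$ and finitely many multiplicities, and let $\Gamma$ be the set of finite sums of such products. There are finitely many weights and multiplicities, the weights are positive, and the multiplicities are at least $1$. So every bounded subset of $\Gamma$ is finite. Since $\Phi_n\in\Gamma$ converges almost surely, it is almost surely eventually constant, simultaneously for all parameters.

Take a run with this property, a critical $\PP$-chain $\theta$, and a parameter for which $\theta$ is live. Let $V_n$ be the total weight of the live occurrences of level $n$ below $\theta_n$, including $(n,\theta_n)$ itself. Let $Y_n=V_n/m(\ctx(n,\theta_n))$. The context words of all these occurrences start with $\ctx(n,\theta_n)$. So $Y_n\in\Gamma$, and $Y_n$ only depends on $t_n|_{\theta_n}$ and on which of its positions are live. Let $n\ge T$ satisfy $\Phi_{n+1}=\Phi_n$.

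If $\theta_n\not\le\rho_n$, then the subterm at the chain is unchanged and gains no live positions. So $Y_{n+1}\le Y_n$.

If $\theta_n\le\rho_n$, then all occurrences that are not below $\theta_n$ keep their liveness and their weight, because $\SSS=\R$ and $\Pol$ is constant. So the live occurrences of level $n+1$ below the position $\theta_n$ have the total weight $V_n$. As $\theta_n\le\theta_{n+1}$, we get $V_{n+1}\le V_n$. Moreover, $m(\ctx(n+1,\theta_{n+1}))\ge m(\ctx(n,\theta_n))$, so $Y_{n+1}\le Y_n$. If the step is a call that uses a DP $(\alpha,j,\tau)\notin\PP_{\mathrm{top}}$, then some $\tau'\in\PP(\alpha,j)$ is not below $\tau$. The live occurrence $(n+1,\theta_n\tau')$ has positive weight and does not count for $V_{n+1}$. Hence $Y_{n+1}<Y_n$.

A non-increasing sequence in $\Gamma$ decreases only finitely often. So $\theta$ is a $\PP_{\mathrm{top}}$-chain.
\end{proof}

\subsection{Flat Systems}

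Let $\R$ be flat. We say that $f$ \emph{calls} $g$ if $g$ occurs in an outcome of a rule for $f$. The dependency graph has an edge from one DP to another iff the root of the first right-hand side is the root of the second left-hand side. So each SCC $\PP$ of $\DP(\R)$ belongs to a strongly connected component $D$ of the call relation, and consists of all DPs whose two roots stem from $D$.

In \cref{thm:flat}, the implication $3\Rightarrow1$ follows from \cref{thm:chain} and the soundness of the processors.

\begin{proof}[Proof of $2\Rightarrow3$]
Apply $\Proc_{\mathtt{DG}}$, and then apply $\Proc_{\mathtt{BR}}$ to each SCC $\PP$, with its set $D$ of symbols. Call a symbol \emph{low} if it is not in $D$ and cannot reach $D$ by calls. Symbols outside $D$ that are called from $D$ are low, and low symbols only call low symbols. For $(\alpha,j,\tau)\in\PP_{\mathrm{top}}$, no symbol of $D$ is strictly above $\tau$ in $r_j$. So for all $\PP'\subseteq\PP_{\mathrm{top}}$, the pairs $(f,i)$ with low $f$ satisfy both conditions of \cref{def:up}. Hence, the rules for $D$ have no positions that are exposed for $\PP'$. Moreover, compatibility with $\PP$ implies compatibility with $\PP'$.

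We solve each such $\PP'$ by induction on its size. After applying $\Proc_{\mathtt{DG}}$, we may assume that $\PP'$ is an SCC of its own graph. Then the symbols at the roots of its right-hand sides also occur at the roots of its left-hand sides. These symbols do not form a trap. So some rule $\alpha$ with a DP in $\PP'$ has an outcome $j$ with $\PP'(\alpha,j)=\varnothing$. This outcome satisfies (S1) with $\delta=\min_fw_f$, (S2) is trivial, and (S3) is vacuous. Thus, $\Proc_{\mathtt{RP}}$ with $\R_>=\{\alpha\}$ makes $\PP'$ smaller.
\end{proof}

For $1\Rightarrow2$, we extract weights and multiplicities from small survival probabilities. Define $Q_0(t)=1$ and
\[
Q_{n+1}(t)=\max\Big\{\sum\nolimits_jp_j\,Q_n(s_j)\ \Big|\ t\to_\R\{p_1:s_1,\ldots,p_k:s_k\}\Big\},
\]
where $\max\varnothing=0$. So $Q_n(t)$ is the greatest probability of performing at least $n$ steps from $t$. We have $Q_{n+1}(t)\le Q_n(t)\le Q_n(C[t\sigma])$ for all contexts $C$ and substitutions $\sigma$. In particular, every step $t\to_\R\{p_1:s_1,\ldots,p_k:s_k\}$ satisfies
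\begin{equation}\label{eq:step}
Q_n(t)\ge Q_{n+1}(t)\ge\sum\nolimits_jp_j\,Q_n(s_j).
\end{equation}
If $\R$ is AST, then $Q_\infty(t)=\lim_nQ_n(t)$ is $0$. To see this, note that each maximum ranges over finitely many steps, so $Q_\infty$ satisfies the same recursion. In the RST from $t$ that always takes a maximizing step for $Q_\infty$, the probability of at least $n$ steps is therefore at least $Q_\infty(t)$, for all $n$.

For a $d$-ary symbol $g$, let $Q_n(g)=Q_n(g(x_1,\ldots,x_d))$ with distinct variables $x_i$. Let $g\langle t\rangle_i$ be the term with root $g$, with $t$ as $i$-th argument, and with distinct fresh variables as the other arguments. A number $z\ge0$ is \emph{admissible} for $(g,i)$ if there is an $\eta>0$ such that for all $n$ and $t$,
\[
Q_n(t)\le\eta\quad\text{implies}\quad Q_n(g\langle t\rangle_i)\ge z\cdot Q_n(t).
\]
The number $1$ is always admissible. Let $M(g,i)\in[1,\infty]$ be the supremum of the admissible numbers. The next lemma shows that the gains from different positions add up.

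\begin{lemma}\label{lem:lin}
Let $a$ be a multiplicity function with admissible values, let $r$ be a term, and let $0<\gamma<1$. There is an $\epsilon>0$ such that for all $n$ and $\sigma$ with $Q_n(r\sigma)\le\epsilon$,
\[
Q_n(r\sigma)\ \ge\ \gamma\cdot\Big(\sum_{r|_\tau=g(\ldots)}a(r,\tau)\,Q_n(g)\ +\sum_{r|_q=x\text{ a variable}}a(r,q)\,Q_n(x\sigma)\Big).
\]
\end{lemma}
\begin{proof}
The bound $\epsilon$ is inherited by subterms. So by induction on $r$, it suffices to show for all $g$ and $\gamma$ that, for some $\epsilon>0$, the assumption $Q_n(g(s_1,\ldots,s_d))\le\epsilon$ implies
\begin{equation}\label{eq:lin}
Q_n(g(s_1,\ldots,s_d))\ge\gamma\cdot\Big(Q_n(g)+\sum\nolimits_ia(g,i)\,Q_n(s_i)\Big).
\end{equation}
Let $\eta\le1$ witness the admissibility of all $a(g,i)$, and let $h=\pmin\eta$. Choose $0<\epsilon<h$ with $(1-\epsilon/h)^d\ge\gamma$. We describe a strategy that handles $i=1,\ldots,d$ in turn.

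In phase $i$, rewrite the argument $s_i$ by the steps that are maximizing for $Q_n,Q_{n-1},\ldots$. If $s_i^e$ is the result after $e$ steps, then $X_e=Q_{n-e}(s_i^e)$ is a martingale with $X_0\le\epsilon<h$. Stop as soon as $X_e=0$ or $X_e\ge h$, and call the second case a \emph{hit}. This happens for some $e\le n$, because $Q_0=1$. One step increases $X_e$ by a factor of at most $1/\pmin$, so $X_e\le\eta$ at a hit. By optional stopping, the final value $X$ satisfies $\mathbb E[X\cdot\mathbf 1_{\mathrm{hit}}]=Q_n(s_i)$. In particular, a hit has probability at most $\epsilon/h$.

After a hit, the whole term is an instance of $g\langle s_i^e\rangle_i$. We then skip the other phases and continue optimally. By admissibility, $n-e$ further steps are performed with probability at least $a(g,i)\cdot X$. If there is no hit, we enter the next phase. If no phase has a hit, then the term is still an instance of $g(x_1,\ldots,x_d)$, and $n$ steps are performed with probability at least $Q_n(g)$.

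The phases use independent random choices. So each phase, and also the final case, is reached with probability at least $(1-\epsilon/h)^d\ge\gamma$. Adding the probabilities of these $d+1$ disjoint ways to perform $n$ steps yields \eqref{eq:lin}.
\end{proof}

\begin{proof}[Proof of $1\Rightarrow2$]
If there were a trap, we could always contract one of its symbols with the corresponding rule, and no run would end. So there is no trap.

Let $a$ be a multiplicity function with admissible values, let $0<\gamma<1$, and let $\epsilon$ be given by \cref{lem:lin} for all outcomes of $\R$.

Consider a rule for $f$, an argument $i$, and a substitution $\sigma$ with $\ell\sigma=f\langle t\rangle_i$. Let $A_j=\sum_{q'\in\cp_j(i)}a(r_j,q')$, and assume $Q_n(t)\le\epsilon/(1+\max_jA_j)$. Then $Q_n(r_j\sigma)\ge\gamma A_jQ_n(t)$ for all $j$. This follows from \cref{lem:lin} if $Q_n(r_j\sigma)\le\epsilon$, and from $A_jQ_n(t)\le\epsilon$ otherwise. By \eqref{eq:step}, the number $\gamma\sum_jp_jA_j$ is admissible for $(f,i)$. Letting $\gamma$ tend to $1$ and $a$ increase to $M$, we get the following inequality in $[0,\infty]$:
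\begin{equation}\label{eq:C3}
M(f,i)\ge\sum\nolimits_jp_j\sum\nolimits_{q'\in\cp_j(i)}M(r_j,q').
\end{equation}

Now let $\PP$ be an SCC with the set $D$ of symbols, and fix $f_0\in D$. If $f$ calls $g$, then $Q_n(f)\ge Q_{n+1}(f)\ge\pmin Q_n(g)$ by \eqref{eq:step}. So for $f\in D$, all $Q_n(f)$ are positive, and the ratios $Q_n(f)/Q_n(f_0)$ stay in a compact subset of $(0,\infty)$. Choose a subsequence along which they converge, for all $f\in D$, to numbers $w_f>0$.

Let $\alpha$ be a rule for $f\in D$, and let $g_{j,\tau}$ be the symbol of $r_j$ at position $\tau$. As $\R$ is AST, we have $Q_n(r_j)\le\epsilon$ for all large $n$. Then \eqref{eq:step} and \cref{lem:lin} give
\[
Q_n(f)\ge\gamma\sum\nolimits_jp_j\sum\nolimits_{\tau\in\PP(\alpha,j)}a(r_j,\tau)\,Q_n(g_{j,\tau}).
\]
Divide by $Q_n(f_0)$ and take the limit along the subsequence. Then let $\gamma$ tend to $1$ and $a$ increase to $M$. This yields
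\begin{equation}\label{eq:C2}
w_f\ge\sum\nolimits_jp_j\sum\nolimits_{\tau\in\PP(\alpha,j)}M(r_j,\tau)\,w_{g_{j,\tau}}.
\end{equation}

Since $M\ge1$, a product of its values is finite only if all factors are finite. So by \eqref{eq:C2} and \eqref{eq:C3}, the set of pairs on which $M$ is finite satisfies both conditions of \cref{def:up}. It therefore contains $\Up(\PP)$. Let $m=M$ on $\Up(\PP)$ and $m=1$ elsewhere, and let $w_f=1$ for $f\notin D$. Then \eqref{eq:C3} gives (C3), and \eqref{eq:C2} gives (C2) for the rules of $D$. For all other rules, the right-hand side of (C2) is $0$.
\end{proof}

\begin{proof}[Proof of the complexity bound]
We decide statement 2. The largest trap, if any, is found in polynomial time by repeatedly deleting symbols that violate the definition. The SCCs and the sets $\Up(\PP)$ are also computable in polynomial time. For each SCC, the existence of $w_f>0$ and $m(f,i)\ge1$ satisfying (C2) and (C3) is an existential sentence of polynomial size over the ordered field of reals. Such sentences are decidable in polynomial space \cite{Canny}.
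\end{proof}

\end{document}
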